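\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{THM}{Main Result}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\def\s{\subseteq}
\def\sq{\sqsubseteq}
\def\br{\blacktriangleright}
\def\sd{\framebox[3.6mm][l]{$\diamondsuit$}\hspace{0.5mm}{}}
\def\zfc{\textsf{\textup{ZFC}}}
\def\gch{\textsf{\textup{GCH}}}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\chr}{Chr}

\begin{document}
\title{Hedetniemi's conjecture and square sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is shown that $\square(\kappa)$ alone yields two graphs of chromatic number $\kappa$ whose tensor product is countably chromatic. No guessing principle and no cardinal arithmetic is assumed. It follows that in the constructible universe, an uncountable cardinal $\kappa$ admits such a pair of size $\kappa$ if and only if $\kappa$ is regular and not weakly compact.
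\end{abstract}
\maketitle

\section{Background}
A coloring of the vertices of a graph $\mathcal G$ is \emph{chromatic} if adjacent vertices get different colors, and $\chr(\mathcal G)$ is the least number of colors in such a coloring. The vertices of the \emph{tensor product} of a nonempty family of graphs are the tuples having one vertex from each factor. Two tuples are adjacent if they are adjacent in every coordinate.

The projections are homomorphisms, so
$$\chr(\mathcal G\times\mathcal H)\le\min\{\chr(\mathcal G),\chr(\mathcal H)\},$$
and Hedetniemi \cite{Hed} conjectured equality. For finite graphs this was refuted by Shitov \cite{Shi}, and Raanes \cite{Raa} recently showed that factors of arbitrarily large finite chromatic number may have a $4$-colorable product.

The infinite counterexamples are older. For each infinite $\lambda$, Hajnal \cite{Haj} found two graphs of chromatic number $\lambda^+$ whose product has chromatic number $\lambda$. Soukup \cite{Sou} forced two graphs of size and chromatic number $\aleph_2$ with a countably chromatic product. The strongest result that we know of is Rinot's \cite{Rin17}: the principle $\sd_\lambda$, a square sequence with a built-in diamond, gives graphs of size and chromatic number $\lambda^+$ with a countably chromatic product. (The journal version obtains $\lambda^+$ many graphs, any two of which form such a pair.) Some hypothesis is needed here, by work of Foreman and Laver \cite{FL} and of Jirattikansakul, Oren and Rinot \cite{JOR}. Two questions suggest themselves:
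\begin{enumerate}
\item Is the diamond needed, or does a coherent sequence suffice?
\item Exactly which cardinals carry such a pair in $L$?
\end{enumerate}

As Hajnal observed, if both factors have chromatic number $\kappa$ and the product is countably chromatic, then all subgraphs of the factors of size $<\kappa$ are countably chromatic. Even for a single graph with this feature, the known constructions from squares rely on guessing. Shelah \cite{Sh90} built one in $L$ for each regular $\kappa$ that is not weakly compact, and Rinot \cite{Rin15} used $\square_\lambda$ together with $2^\lambda=\lambda^+$. Lambie-Hanson and Rinot \cite[Theorem B]{LR} used $\square(\lambda^+)$ together with $\gch$. They reached chromatic number $\lambda^+$ for singular $\lambda$, but only the lower bound $\lambda$ for regular $\lambda$.

In this paper, both questions are answered. For a set of ordinals $x$, a \emph{limit point} of $x$ is an ordinal $\beta>0$ with $\sup(x\cap\beta)=\beta$, and $\acc(x)$ is the set of limit points of $x$ that belong to $x$. For a regular uncountable $\kappa$, Todorcevic's principle $\square(\kappa)$ \cite{Tod87} asserts that there is a sequence $\langle C_\delta\mid\delta\in\acc(\kappa)\rangle$ such that:
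\begin{itemize}
\item $C_\delta$ is a club in $\delta$, and $C_\beta=C_\delta\cap\beta$ for all $\beta\in\acc(C_\delta)$;
\item no club $D\s\kappa$ satisfies $D\cap\beta=C_\beta$ for all $\beta\in\acc(D)$.
\end{itemize}

\begin{THM} Suppose that $\kappa$ is a regular uncountable cardinal and $\square(\kappa)$ holds. Then there are triangle-free graphs $\langle\mathcal G_\tau\mid\tau<\kappa\rangle$, each of size at most $2^{<\kappa}$, such that:
\begin{itemize}
\item $\chr(\mathcal G_\tau)=\kappa$ for all $\tau<\kappa$;
\item $\chr(\mathcal G_\sigma\times\mathcal G_\tau)=\aleph_0$ for all $\sigma<\tau<\kappa$.
\end{itemize}
\end{THM}

Since $\sd_\lambda$ implies both $\square(\lambda^+)$ and $2^\lambda=\lambda^+$, this contains Rinot's theorem. It also raises the bound of \cite{LR} for regular $\lambda$ to $\lambda^+$.

\begin{cor}\label{c1} In $L$, the following are equivalent for every uncountable cardinal $\kappa$:
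\begin{enumerate}
\item some two graphs of size and chromatic number $\kappa$ have a countably chromatic product;
\item some two graphs of size and chromatic number $\kappa$ have a product of chromatic number $<\kappa$;
\item $\kappa$ is regular and not weakly compact.
\end{enumerate}
\end{cor}

\begin{cor}\label{c2} Let $\kappa$ be an uncountable cardinal, and suppose that any two graphs of chromatic number $\ge\kappa$ have an uncountably chromatic product. Then $\square(\nu)$ fails for every regular $\nu\ge\kappa$. In particular, every such $\nu$ is weakly compact in $L$, and the Axiom of Determinacy holds in $L(\mathbb R)$.
\end{cor}

In Section~\ref{sec3}, we prescribe the chromatic numbers of all subproducts of a family of graphs. In Section~\ref{sec4}, we show that the Main Result becomes false if countably many clubs are allowed at each level of the square sequence.

\section{Proof of the main result}
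We borrow several ideas. The coloring of the product is Hajnal's \cite{Haj}. From Rinot \cite{Rin15,Rin17} we take the placing of neighbors inside the gaps of a club, the coherent labeling of the clubs, and the recursion along a club. Replacing diamond by vertices that list their own neighbors is in the spirit of \cite{Tod83,Sh13}, where uncountable chromatic number is obtained from a nonreflecting stationary set.

What is new is that a vertex may list any number $<\kappa$ of neighbors without harming the small subgraphs. Each vertex occupies an interval, and coherence will ensure that any given $C_\gamma$ meets the intervals of only finitely many of the listed neighbors.

We begin with Hajnal's observation.

\begin{lemma}[Hajnal]\label{l1} If $\chr(\mathcal H)$ is infinite and $\mathcal G'$ is a subgraph of $\mathcal G$ of size $<\chr(\mathcal H)$, then $\chr(\mathcal G')\le\chr(\mathcal G\times\mathcal H)$.
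\end{lemma}
\begin{proof} Otherwise, fix a chromatic coloring $c$ of $\mathcal G\times\mathcal H$ with fewer than $\chr(\mathcal G')$ colors. For each vertex $y$ of $\mathcal H$, pick adjacent $x,x'$ in $\mathcal G'$ with $c(x,y)=c(x',y)$, and color $y$ by $(x,x',c(x,y))$. If adjacent vertices $y,y'$ got the same triple, then $c(x,y)=c(x',y')$, which is impossible. So $\chr(\mathcal H)\le|\mathcal G'|^3<\chr(\mathcal H)$, a contradiction.
\end{proof}

Until the end of the proof of Lemma~\ref{l7}, $\kappa$ is regular and uncountable, and $\square(\kappa)$ holds. Splitting a square sequence according to the minima of its clubs is a known device \cite{Rin14,BR}. We prove the form that we need.

\begin{lemma}\label{l2} There are a sequence $\langle C_\delta\mid\delta\in\acc(\kappa)\rangle$ and a function $h:\acc(\kappa)\rightarrow\kappa$ such that:
\begin{enumerate}
\item $C_\delta$ is a club in $\delta$, and every limit point $\beta$ of $C_\delta$ satisfies $C_\beta=C_\delta\cap\beta$ and $h(\beta)=h(\delta)$;
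\item for every $\tau<\kappa$, every infinite regular $\nu<\kappa$ and every club $D\s\kappa$, there are cofinally many $\delta\in\acc(\kappa)$ with
$$h(\delta)=\tau,\quad\cf(\delta)\ge\nu,\quad\sup((D\cap\delta)\setminus C_\delta)=\delta.$$
\end{enumerate}
\end{lemma}
\begin{proof} Start with a $\square(\kappa)$-sequence. It has the following property.
\begin{itemize}
\item[$(*)$] There is no cofinal $X\s\kappa$ such that any two elements of $X$ lie together in some $\acc(C_\delta)$.
\end{itemize}
Indeed, for such an $X$ we would have $C_\beta=C_{\beta'}\cap\beta$ for all $\beta<\beta'$ in $X$. Then $D:=\bigcup_{\beta\in X}C_\beta$ would be a club with $D\cap\alpha=C_\alpha$ for all $\alpha\in\acc(D)$.

Below, $\nu$ ranges over the infinite regular cardinals less than $\kappa$, and $S_\nu:=\{\delta\in\acc(\kappa)\mid\cf(\delta)\ge\nu\}$. We claim that there is $\xi<\kappa$ such that, for all $\nu$ and all $\eta<\kappa$, the set $\{\delta\in S_\nu\mid C_\delta\cap[\xi,\eta)=\emptyset\}$ is stationary.

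Suppose not. For each $\xi$, let $\nu_\xi$ be the least $\nu$ for which this fails. Fix $\eta_\xi<\kappa$ and a club $D_\xi$ such that $C_\delta$ meets $[\xi,\eta_\xi)$ for all $\delta\in S_{\nu_\xi}\cap D_\xi$. Witnesses for $\xi$ are also witnesses for every smaller ordinal, so $\xi\mapsto\nu_\xi$ is nondecreasing. Let $X$ be the club of all $\beta\in\acc(\kappa)$ that are closed under $\xi\mapsto\eta_\xi$. Given $\beta<\beta'$ in $X$, pick $\delta>\beta'$ in $S_{\nu_{\beta'}}\cap\bigcap_{\xi<\beta'}D_\xi$. Then $C_\delta$ meets $[\xi,\eta_\xi)$ for every $\xi<\beta'$, so $\beta,\beta'\in\acc(C_\delta)$. This contradicts $(*)$.

Fix $\xi$ as claimed, and replace $C_\delta$ by $C_\delta\setminus\xi$ for every $\delta>\xi$. This preserves coherence and $(*)$. By Fodor's lemma, for each $\nu$ there are now cofinally many $\eta<\kappa$ such that $\{\delta\in S_\nu\mid\min(C_\delta)=\eta\}$ is stationary. So we can recursively choose pairwise distinct ordinals $\eta_{\tau,\nu}$, for all $\tau<\kappa$ and all $\nu$, such that $\{\delta\in S_\nu\mid\min(C_\delta)=\eta_{\tau,\nu}\}$ is stationary. Put $h(\delta):=\tau$ if $\min(C_\delta)=\eta_{\tau,\nu}$ for some $\nu$, and $h(\delta):=0$ if there is no such $\tau$. Clause (1) holds, since $h(\delta)$ depends only on $\min(C_\delta)$.

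Suppose that Clause (2) fails for $\tau,\nu,D$. The set $S_\nu\cap h^{-1}\{\tau\}$ is stationary, so Fodor's lemma gives $\epsilon<\kappa$ such that $D\cap[\epsilon,\delta)\s C_\delta$ for cofinally many $\delta$. Then $X:=\acc(D\setminus\epsilon)$ contradicts $(*)$.
\end{proof}

Fix a sequence and a function as in Lemma~\ref{l2}. An \emph{interval} will mean a set $[\alpha,\beta]$ with $\alpha\le\beta<\kappa$. A sequence of intervals $\langle I_n\mid n<\omega\rangle$ is \emph{increasing} if $\max(I_n)<\min(I_{n+1})$ for all $n$. Its \emph{supremum} is the limit ordinal $\sup(\bigcup_n I_n)<\kappa$.

\begin{defi} Let $\tau<\kappa$.
\begin{itemize}
\item A \emph{$\tau$-ladder} is a family of pairwise disjoint intervals such that, whenever $\langle I_n\mid n<\omega\rangle$ is an increasing sequence of its members with supremum $\beta$, we have $h(\beta)=\tau$ and $I_n\cap C_\beta=\emptyset$ for all but finitely many $n$.
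\item $\mathbb P_\tau$ is the collection of nonempty closed bounded subsets of $\kappa$ all of whose limit points lie in $h^{-1}\{\tau\}$. We write $e\sq e'$ if $e=e'\cap(\max(e)+1)$, and $e\sqsubset e'$ if in addition $e\ne e'$.
\end{itemize}
\end{defi}

A $\tau$-ladder remains one if we discard some of its members and shrink each of the others to a subinterval. An element of $\mathbb P_\tau$ remains in $\mathbb P_\tau$ if we add a point above its maximum.

The vertices of $\mathcal G_\tau$ are certain triples $v=(a_v,e_v,N_v)$. We call $\delta_v:=\max(e_v)$ the \emph{height} of $v$, and write $I_v:=[a_v,\delta_v]$. By recursion on the height, we declare $v$ to be a vertex iff:
\begin{enumerate}
\item[(a)] $e_v\in\mathbb P_\tau$, $\delta_v\in h^{-1}\{\tau\}$, and $a_v<\delta_v$;
\item[(b)] $N_v$ is a set of vertices $u$, each satisfying $I_u\s[a_v,\delta_v)$ and $e_u\sq e_v$;
\item[(c)] the intervals $I_u$, for $u\in N_v$, are pairwise disjoint and form a $\tau$-ladder.
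\end{enumerate}
The edges of $\mathcal G_\tau$ are the pairs $\{u,v\}$ with $u\in N_v$.

Adjacent vertices have different heights, so $\chr(\mathcal G_\tau)\le\kappa$. They also have nested intervals, so (c), applied to the highest vertex of a triangle, shows that $\mathcal G_\tau$ is triangle-free. Finally, $|N_v|\le|\delta_v|$ by (b) and (c). By induction, there are at most $(2^{|\delta|})^{|\delta|}=2^{|\delta|}$ vertices of height $\delta$, and hence $|\mathcal G_\tau|\le2^{<\kappa}$.

\begin{defi} A set $e\s\kappa$ is \emph{$\sigma$-thin} if for every vertex $v$ of $\mathcal G_\sigma$, there are only finitely many $u\in N_v$ with $I_u\cap e\ne\emptyset$.
\end{defi}

\begin{lemma}\label{l3} Let $\sigma<\kappa$. Then $C_\gamma$ is $\sigma$-thin for every $\gamma\in\acc(\kappa)$, and every $e\in\mathbb P_\tau$ with $\tau\ne\sigma$ is $\sigma$-thin.
\end{lemma}
\begin{proof} If a set $e$ is not $\sigma$-thin, then it meets every term of an increasing sequence $\langle I_n\mid n<\omega\rangle$ of members of some $\sigma$-ladder. The supremum $\beta$ of this sequence is a limit point of $e$, and $h(\beta)=\sigma$. So $e\notin\mathbb P_\tau$ for $\tau\ne\sigma$. If $e=C_\gamma$, then $e\cap\beta=C_\beta$, so every $I_n$ meets $C_\beta$. This contradicts the definition of a ladder.
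\end{proof}

For $\gamma<\kappa$, let $\mathcal G_\sigma\restriction\gamma$ be the subgraph of $\mathcal G_\sigma$ induced on the vertices of height $<\gamma$.

\begin{lemma}\label{l4} Let $\sigma<\kappa$. To each $e\in\bigcup_{\tau\ne\sigma}\mathbb P_\tau$ one can assign a chromatic coloring $\varphi^\sigma_e:\mathcal G_\sigma\restriction(\max(e)+1)\rightarrow\omega$, in such a way that $e\sq e'$ implies $\varphi^\sigma_e\s\varphi^\sigma_{e'}$.
\end{lemma}
\begin{proof} Suppose that $e$ is $\sigma$-thin, and that a chromatic coloring $\psi_\gamma:\mathcal G_\sigma\restriction\gamma\rightarrow\omega$ is given for each $\gamma\in e$. By recursion on the height, define $\varphi_e(v)$ for all vertices $v$ with $e\setminus\delta_v\ne\emptyset$:

$\br$ If $I_v\cap e=\emptyset$, let $\varphi_e(v):=2\cdot\psi_\gamma(v)$, where $\gamma:=\min(e\setminus\delta_v)>\delta_v$.

$\br$ If $I_v\cap e\ne\emptyset$, let $\varphi_e(v)$ be the least odd number outside the finite set $\{\varphi_e(u)\mid u\in N_v,\ I_u\cap e\ne\emptyset\}$.

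To see that $\varphi_e$ is chromatic, let $u\in N_v$. If $I_v$ misses $e$, then so does $I_u\s I_v$, and $\min(e\setminus\delta_u)=\min(e\setminus\delta_v)$. So $u$ and $v$ are colored through the same $\psi_\gamma$, and their colors differ. If $I_v$ meets $e$, then $\varphi_e(v)$ is odd, while $\varphi_e(u)$ is either even or one of the excluded values.

We now define $\psi_\gamma$ by recursion on $\gamma<\kappa$. Let $\psi_0:=\emptyset$. To obtain $\psi_{\gamma+1}$, add $1$ to all the values of $\psi_\gamma$, and give color $0$ to the vertices of height $\gamma$. For $\gamma\in\acc(\kappa)$, the set $C_\gamma$ is $\sigma$-thin and cofinal in $\gamma$, so we may let $\psi_\gamma:=\varphi_{C_\gamma}$.

With $\langle\psi_\gamma\mid\gamma<\kappa\rangle$ fixed, Lemma~\ref{l3} allows us to put $\varphi^\sigma_e:=\varphi_e$ for $e\in\bigcup_{\tau\ne\sigma}\mathbb P_\tau$. The value $\varphi_e(v)$ depends only on the part of $e$ up to and including $\min(e\setminus\delta_v)$. Hence $e\sq e'$ implies $\varphi_e\s\varphi_{e'}$.
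\end{proof}

\begin{lemma}\label{l5} If $\sigma\ne\tau$, then $\chr(\mathcal G_\sigma\times\mathcal G_\tau)\le\aleph_0$.
\end{lemma}
\begin{proof} Let $(u,v)$ be a vertex of the product. As $h(\delta_u)=\sigma$ and $h(\delta_v)=\tau$, we have $\delta_u\ne\delta_v$. Put
$$c(u,v):=\begin{cases}(0,\varphi^\sigma_{e_v}(u)),&\delta_u<\delta_v;\\(1,\varphi^\tau_{e_u}(v)),&\delta_v<\delta_u.\end{cases}$$
Suppose that adjacent vertices $(u,v)$ and $(u',v')$ get the same color. By symmetry, we may assume that it is $(0,n)$. Since $v$ and $v'$ are adjacent, one of $e_v,e_{v'}$ end-extends the other. Let $e$ be the longer one. By Lemma~\ref{l4}, $\varphi^\sigma_e(u)=n=\varphi^\sigma_e(u')$. But $u$ and $u'$ are adjacent and $\varphi^\sigma_e$ is chromatic, a contradiction.
\end{proof}

It remains to bound $\chr(\mathcal G_\tau)$ from below. Fix $\tau<\kappa$. A \emph{move} is a function $F:\mathbb P_\tau\rightarrow\mathbb P_\tau$ such that $e\sqsubset F(e)$ for all $e$. The next lemma says that any fewer than $\kappa$ moves can be played along a ladder.

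\begin{lemma}\label{l6} Let $\mu<\kappa$ be an infinite cardinal, let $\langle F_i\mid i<\mu\rangle$ be a sequence of moves, and let $p\in\mathbb P_\tau$. Then there are $q$ and $\langle p_i\mid i<\mu\rangle$ in $\mathbb P_\tau$ such that:
\begin{itemize}
\item $p\sq p_i\sqsubset F_i(p_i)\sq q$ for all $i<\mu$;
\item the intervals $J_i:=[\max(p_i)+1,\max(F_i(p_i))]$, for $i<\mu$, are pairwise disjoint and form a $\tau$-ladder.
\end{itemize}
\end{lemma}
\begin{proof} Suppose first that $\mu$ is regular. For every $\delta>\max(p)$ with $h(\delta)=\tau$, put $B_\delta:=C_\delta\setminus(\max(p)+1)$. By recursion on $\xi\in B_\delta\cup\{\delta\}$, we define a $\sq$-increasing sequence of sets $e^\delta_\xi\in\mathbb P_\tau$ with $\max(e^\delta_\xi)=\xi$, together with counters $i^\delta_\xi\le\mu$. We omit the superscript when $\delta$ is clear.

$\br$ For $\xi=\min(B_\delta)$, let $e_\xi:=p\cup\{\xi\}$ and $i_\xi:=0$.

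$\br$ Suppose that $\xi'$ is the successor of $\xi$ in $B_\delta$, and write $i:=i_\xi$. If $i<\mu$ and $\max(F_i(e_\xi))<\xi'$, let $e_{\xi'}:=F_i(e_\xi)\cup\{\xi'\}$ and $i_{\xi'}:=i+1$. In this case we say that \emph{$F_i$ is played at $\xi$}. Otherwise, let $e_{\xi'}:=e_\xi\cup\{\xi'\}$ and $i_{\xi'}:=i$.

$\br$ If $\xi$ is a limit point of $B_\delta$, let $e_\xi:=\{\xi\}\cup\bigcup_{\eta\in B_\delta\cap\xi}e_\eta$ and $i_\xi:=\sup_{\eta\in B_\delta\cap\xi}i_\eta$. The only new limit point is $\xi$, and $h(\xi)=h(\delta)=\tau$, so $e_\xi\in\mathbb P_\tau$.

For $\xi\in B_\delta$, the set $e^\delta_\xi$ is determined by $\xi$ and $C_\delta\cap\xi$. By coherence, $C_\delta\cap\xi$ is either finite, or the union of a finite set with $C_\beta$, where $\beta\le\xi$ is its largest limit point. So for a fixed $\xi$, fewer than $\kappa$ sets have the form $e^\delta_\xi$ with $\xi\in B_\delta$. As $\kappa$ is regular, there is $f:\kappa\rightarrow\kappa$ such that
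$$\max(F_i(e^\delta_\xi))<f(\xi)\quad\text{for all such $\delta$, all $\xi\in B_\delta$, and all $i<\mu$}.$$
Let $D:=\{\gamma<\kappa\mid f[\gamma]\s\gamma\}$. By Lemma~\ref{l2}(2), fix $\delta>\max(p)$ with $h(\delta)=\tau$ and $\cf(\delta)\ge\mu$, such that $(D\cap\delta)\setminus C_\delta$ is cofinal in $\delta$.

We claim that along this $\delta$ every move is played. The moves are played in order, each at most once. So if the claim fails, then $i_\xi<\mu$ for all $\xi\in B_\delta$, and there are fewer than $\mu$ points at which a move is played. As $\cf(\delta)\ge\mu$, all these points lie below some $\epsilon\in B_\delta$. Pick $\gamma\in(D\cap\delta)\setminus C_\delta$ above $\epsilon$, and let $\xi<\xi'$ be the consecutive elements of $B_\delta$ with $\xi<\gamma<\xi'$. Then
$$\max(F_{i_\xi}(e_\xi))<f(\xi)<\gamma<\xi',$$
so a move is played at $\xi\ge\epsilon$. This is a contradiction.

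Put $q:=e_\delta$, and put $p_i:=e_\xi$ for the $\xi$ at which $F_i$ is played. The intervals $J_i$ lie in distinct gaps of $C_\delta$. Thus the supremum $\beta$ of an increasing $\omega$-sequence of them is a limit point of $C_\delta$. It follows that $h(\beta)=\tau$, and that no $J_i$ meets $C_\beta=C_\delta\cap\beta$. This settles the regular case.

Now suppose that $\mu$ is singular. Partition $\mu$ into sets $\langle X_j\mid j<\cf(\mu)\rangle$, each of infinite regular cardinality. For $j<\cf(\mu)$ and $e\in\mathbb P_\tau$, apply the regular case to $\langle F_i\mid i\in X_j\rangle$ and $e$, and let $F^*_j(e)$ be the resulting $q$. Each $F_j^*$ is a move. Apply the regular case once more, to $\langle F^*_j\mid j<\cf(\mu)\rangle$ and $p$, and obtain $q$, sets $p^*_j$ and intervals $J^*_j$. For $i\in X_j$, let $p_i$ come from the application that defined $F^*_j(p^*_j)$. Then $p\sq p_i\sqsubset F_i(p_i)\sq q$ and $J_i\s J^*_j$. In particular, the $J_i$ are pairwise disjoint.

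Consider an increasing $\omega$-sequence of the $J_i$, with supremum $\beta$. If all but finitely many of its terms lie in one $J^*_j$, then the ladder condition holds because $\{J_i\mid i\in X_j\}$ is a $\tau$-ladder. Otherwise, each $J^*_j$ contains only finitely many terms, and those $J^*_j$ that contain a term form an increasing $\omega$-sequence with supremum $\beta$. So $h(\beta)=\tau$, and only finitely many of these $J^*_j$ meet $C_\beta$. Hence only finitely many terms meet $C_\beta$.
\end{proof}

\begin{lemma}\label{l7} $\chr(\mathcal G_\tau)=\kappa$.
\end{lemma}
\begin{proof} Let $\mu<\kappa$ be an infinite cardinal, and let $c:\mathcal G_\tau\rightarrow\mu$ be arbitrary. We shall find two adjacent vertices of the same color. For $p\in\mathbb P_\tau$, put
$$T(p):=\{c(v)\mid v\in\mathcal G_\tau,\ p\sq e_v,\ \max(p)<a_v\}.$$
Note that $p\sq p'$ implies $T(p')\s T(p)$.

We first stabilize this set. For each $i<\mu$, fix a move $F_i$ such that $i\notin T(F_i(e))$ whenever there is some $e'\sqsupset e$ with $i\notin T(e')$. Apply Lemma~\ref{l6} to these moves and an arbitrary $p$, and obtain $q$ and $\langle p_i\mid i<\mu\rangle$. If $e\sqsupseteq q$ and $i\notin T(e)$, then $e\sqsupset p_i$, so $i\notin T(F_i(p_i))$, and therefore $i\notin T(q)$. Thus $T(e)=T(q)$ for all $e\sqsupseteq q$.

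So for every $i\in T(q)$ and every $e\sqsupseteq q$, we may pick a vertex $v=v(i,e)$ with
$$c(v)=i,\quad e\sq e_v,\quad\max(e)<a_v.$$
Fix moves $\langle F'_i\mid i<\mu\rangle$ such that $F'_i(e)=e_{v(i,e)}$ for all such $i$ and $e$. Put $a:=\max(q)+1$. Apply Lemma~\ref{l6} to these moves and $q\cup\{a\}$, and obtain $r$ and $\langle r_i\mid i<\mu\rangle$. For $i\in T(q)$, let $u_i:=v(i,r_i)$. Then $e_{u_i}=F'_i(r_i)\sq r$, and
$$I_{u_i}\s[\max(r_i)+1,\max(F'_i(r_i))]\s[a,\max(r)].$$
In particular, the intervals $I_{u_i}$ are pairwise disjoint and form a $\tau$-ladder. Pick $\delta>\max(r)$ with $h(\delta)=\tau$. Then
$$w:=(a,\ r\cup\{\delta\},\ \{u_i\mid i\in T(q)\})$$
is a vertex of $\mathcal G_\tau$. Since $q\sq e_w$ and $\max(q)<a_w$, the color $i:=c(w)$ belongs to $T(q)$. So $w$ is adjacent to $u_i$, which also has color $i$.
\end{proof}

By the de Bruijn--Erd\H{o}s theorem \cite{dBE}, $\mathcal G_\sigma$ has finite subgraphs of arbitrarily large finite chromatic number. So $\chr(\mathcal G_\sigma\times\mathcal G_\tau)$ is infinite by Lemma~\ref{l1}. Together with Lemmas \ref{l5} and~\ref{l7}, this proves the Main Result.

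\subsection*{Proof of Corollary \ref{c1}} In $L$, a regular uncountable $\kappa$ that is not weakly compact satisfies $2^{<\kappa}=\kappa$ and, by Jensen \cite{Jen}, $\square(\kappa)$. So (3) implies (1), which clearly implies (2).

Suppose that $\mathcal G,\mathcal H$ witness (2), and put $\theta:=\chr(\mathcal G\times\mathcal H)<\kappa$. We may assume that the vertex set of $\mathcal G$ is $\kappa$. By Lemma~\ref{l1}, every proper initial segment of $\mathcal G$ has a chromatic $\theta$-coloring. If $\kappa$ is singular, then $\chr(\mathcal G)\le\theta\cdot\cf(\kappa)<\kappa$. If $\kappa$ is weakly compact, then these colorings form a $\kappa$-tree, and a cofinal branch shows that $\chr(\mathcal G)\le\theta$. Both cases are contradictory, so (3) holds. \qed

\subsection*{Proof of Corollary \ref{c2}} The failure of $\square(\nu)$ is immediate from the Main Result. A regular uncountable $\nu$ at which $\square(\nu)$ fails is weakly compact in $L$ \cite{Tod87}. Since $\square_\lambda$ implies $\square(\lambda^+)$, the principle $\square_\lambda$ fails for every $\lambda\ge\kappa$. By Steel \cite{Ste}, the failure of $\square_\lambda$ at one singular strong limit $\lambda$ implies determinacy in $L(\mathbb R)$. \qed

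\section{A generalization}\label{sec3}
From $\sd_\lambda$, Rinot \cite{Rin17} also obtained $n+1$ graphs with a countably chromatic product, any $n$ of which have a product of chromatic number $\lambda^+$. Adding factors to a product can never increase its chromatic number. We now show that this is the only constraint.

\begin{ThB} Suppose that $\kappa$ is regular and uncountable, $\square(\kappa)$ holds, and $I$ is a set with $2^{|I|}\le\kappa$. Let $f$ assign an infinite cardinal $\le\kappa$ to each nonempty subset of $I$, so that $J\s J'$ implies $f(J')\le f(J)$. Then there are graphs $\langle\mathcal H_i\mid i\in I\rangle$, each of size at most $2^{<\kappa}$, such that
$$\chr\Big(\prod_{i\in J}\mathcal H_i\Big)=f(J)\quad\text{for every nonempty }J\s I.$$
\end{ThB}
\begin{proof} Assign pairwise distinct ordinals $\tau(J)<\kappa$ to the nonempty sets $J\s I$. If $f(J)=\kappa$, let $\mathcal K_J:=\mathcal G_{\tau(J)}$. Otherwise, let $\mathcal K_J$ be the product of $\mathcal G_{\tau(J)}$ with the complete graph on $f(J)$ vertices. Then $\chr(\mathcal K_J)=f(J)$, by Lemma~\ref{l1}, and $\mathcal K_J$ maps homomorphically to $\mathcal G_{\tau(J)}$. Let $\mathcal H_i$ be the disjoint union of all $\mathcal K_J$ with $i\in J$.

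Fix a nonempty $J\s I$. The diagonal map embeds $\mathcal K_J$ into $\prod_{i\in J}\mathcal H_i$, which gives the lower bound. For the upper bound, note that this product is the disjoint union of the graphs $\prod_{i\in J}\mathcal K_{J_i}$, taken over all choices of sets $J_i\ni i$. It suffices to color each of these with $f(J)$ colors.

$\br$ If two of the sets $J_i$ differ, then the graph maps homomorphically to some $\mathcal G_\sigma\times\mathcal G_\tau$ with $\sigma\ne\tau$, so it is countably chromatic.

$\br$ If all the $J_i$ equal one set $J'$, then $J\s J'$, and the chromatic number is at most $f(J')\le f(J)$.
\end{proof}

In $L$, we may take $\kappa$ as large as we like. So in $L$ every such $f$, on every index set and with arbitrary infinite values, is realized by a family of graphs.

\section{A limitation}\label{sec4}
Let $\square(\kappa,\omega)$ be the weakening of $\square(\kappa)$ in which each $\delta\in\acc(\kappa)$ carries a nonempty countable family $\mathcal C_\delta$ of clubs in $\delta$. It requires that $C\cap\beta\in\mathcal C_\beta$ for all $C\in\mathcal C_\delta$ and $\beta\in\acc(C)$, and that no club $D\s\kappa$ has $D\cap\beta\in\mathcal C_\beta$ for all $\beta\in\acc(D)$. The model of \cite{JOR} shows that $\square(\lambda^+,\omega)$ does not yield a pair as in the Main Result of size $\lambda^+$. Larger graphs do not help either. The argument below is a variant of the ultrafilter arguments of \cite{BM,Sh90,JOR}.

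\begin{ThC} Let $\lambda$ be strongly compact. After Prikry forcing with a normal measure on $\lambda$, the principle $\square(\lambda^+,\omega)$ holds, and any two graphs of chromatic number $\ge\lambda$, of whatever size, have a product of chromatic number $\ge\lambda$.
\end{ThC}
\begin{proof} By Cummings and Schimmerling \cite{CS}, Prikry forcing at $\lambda$ forces $\square_{\lambda,\omega}$, which implies $\square(\lambda^+,\omega)$. Let $g$ be the Prikry sequence. Suppose that, in the extension, $\mathcal G$ and $\mathcal H$ have chromatic number $\ge\lambda$ while $\theta:=\chr(\mathcal G\times\mathcal H)<\lambda$. We may assume that the vertex set of $\mathcal G$ is an ordinal $\nu$. By Lemma~\ref{l1}, all subgraphs of $\mathcal G$ of size $<\lambda$ have chromatic $\theta$-colorings. Fix a condition $p$ in the generic filter that forces this.

Work in the ground model. Let $U$ be a fine $\lambda$-complete ultrafilter on $[\nu]^{<\lambda}$. For each $x\in[\nu]^{<\lambda}$, fix a name $\dot\psi_x$ for a function from $x$ to $\theta$ which $p$ forces to be chromatic. By the Prikry property and the $\lambda$-completeness of the measure, for every stem $s$ and every $v\in x$, some condition with stem $s$ decides $\dot\psi_x(v)$. Call the decided value $n(s,v,x)$. Let $n(s,v)$ be the value that $x\mapsto n(s,v,x)$ takes on a set in $U$.

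In the extension, color each $v<\nu$ by $\langle n(g\restriction k,v)\mid k<\omega\rangle$. If $v,w$ are adjacent, then this is forced by some extension of $p$ whose stem $s$ is an initial segment of $g$. Pick $x$ containing $v$ and $w$ such that $n(s,v,x)=n(s,v)$ and $n(s,w,x)=n(s,w)$. Finitely many conditions with the same stem have a common extension, so $n(s,v)\ne n(s,w)$. The coloring is therefore chromatic. As $\lambda$ remains a strong limit, $\chr(\mathcal G)\le\theta^{\aleph_0}<\lambda$, a contradiction.
\end{proof}

\section*{Concluding Remarks}
$\bullet$ Rinot asked, in the arXiv version of \cite{Rin17}, whether his graphs can be analyzed without forcing. Our graphs are different, but the proof of the Main Result uses neither forcing nor elementary submodels.

$\bullet$ Our graphs have size $\kappa$ when $2^{<\kappa}=\kappa$. We do not know whether $\square(\kappa)$ gives graphs of size $\kappa$ in general, nor whether finitely many clubs per level would suffice.

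$\bullet$ By Lemma~\ref{l1}, a pair of size and chromatic number $\kappa$ with a countably chromatic product requires a graph of size and chromatic number $\kappa$ whose smaller subgraphs are all countably chromatic. In $L$ this necessary condition is sufficient, by Corollary~\ref{c1} and its proof. We have not been able to decide whether it is sufficient in $\zfc$. We also do not know whether $\zfc$ proves that there are two graphs, of unrestricted size, with chromatic numbers $\ge\aleph_2$ and a countably chromatic product.

\end{document}
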